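# All-order resummation of velocity-dependent contributions to the two-body potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Effective Field Theory approach to compact binaries, the $O(v^2)$ sector of the harmonic-gauge potential is known through $G^6$, while the recent results exact in $G$ concern static bodies. We sum the factorisable $O(v^2)$ diagrams of every order, for any masses, into one formula involving only non-factorisable diagrams and the static redshifts. We then evaluate two infinite families of diagrams, non-factorisable ones included. The terms $G^nm_1^nm_2v^2$ are obtained in closed form for all $n$, with their poles and the recoil of the heavy body. At order $m_2^2$, the $\pi^2$ terms for radial motion are summed into an algebraic function. Both results reproduce the corresponding factorisable fifth post-Newtonian (5PN) coefficients, and give new ones from 7PN on.

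## 1 Introduction

In the Effective Field Theory (EFT) approach to the binary problem [1], many Feynman diagrams are products of lower-order ones. This property gave the static 5PN potential [2]. Foffa, Sturani and Torres Bobadilla [3] extended it to moving bodies, by letting time derivatives act across the factors, and evaluated the 1220 factorisable diagrams of order $G^5v^2$. The full 5PN near-zone potential appeared at the same time [4].

The static 6PN term followed in [5], and all the 6PN sectors, including $G^6v^2$, have now been computed [6, 7]. Beyond 6PN, progress on the potential has been confined to the static sector. There, factorisation has been rephrased as a Legendre transform [8], and the potential is known through $G^{12}$ for any masses [9]. It is also known exactly in $G$ at the first orders in the mass ratio [9–13].

We are not aware of harmonic-gauge results at $G^7v^2$ or higher, other than those which follow from geodesic motion or from boosting the static potential. Here we give three results valid to all orders in $G$, in the gauge and regularisation of [3]:

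- Eq. (2.5) performs the sum over all factorisable $O(v^2)$ diagrams, for arbitrary masses.
- Eqs. (3.5) and (3.6) give the complete $O(v^2)$ potential linear in $m_2$.
- Eq. (4.8) gives the $\pi^2$ terms quadratic in $m_2$, when body 1 is at rest and body 2 moves radially.

Several ingredients are borrowed. Auxiliary variables were used to remove world-line nonlinearities by Kuntz [14] and, in the static case, in [8]. The auxiliary-field form of the gauge-fixing term, the field shift used in section 3 and the static solution (4.1) appear in Monteiro's static calculation [11]. What we add is the time dependence.

Section 2 treats factorisation, and sections 3 and 4 the two exact families. Section 5 states what remains open. Appendix A solves the radial equations.

## 2 EFT and all-order factorisation

We work in $d=3+\epsilon$ space dimensions, with

$$S_{\rm bulk}=\frac1{16\pi GL^\epsilon}\int d^{d+1}x\sqrt{-g}\left(R-\tfrac12\Gamma_\mu\Gamma^\mu\right),$$
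$$ds^2=-e^{2\phi}(dt-A_idx^i)^2+e^{-2\nu\phi}\gamma_{ij}dx^idx^j. \tag{2.1}$$

Here $\gamma_{ij}=\delta_{ij}+\sigma_{ij}$, $p=d-2$, $\nu=1/p$ and $c_d=2(1+\nu)$. Body $a$ feels the fields only through $\chi_a=(\phi,\alpha,s)$, with $\alpha=A_iv_a^i$ and $s=\sigma_{ij}v_a^iv_a^j$. Its Lagrangian is

$$\ell_a=-m_ae^{\phi}\sqrt{(1-\alpha)^2-e^{-c_d\phi}(v_a^2+s)}. \tag{2.2}$$

The $O(v^2)$ sector consists of the terms with two time derivatives. Integration by parts turns it into a unique quadratic form in the velocities. We write $v=v_1-v_2$, and a superscript $r$ denotes the radial component. The order $G^nv^2$ belongs to $n$PN.

A diagram is *prime*, or non-factorisable, if all its world-line vertices are linear. We call it *one-sided* if a single propagator ends on one of the two bodies.

Let $W[J]$ be the stationary value of $S_{\rm bulk}+\int dt\sum_aJ_a\cdot\chi_a$, for arbitrary sources $J_a(t)=(-\mu_a,\beta_a,\kappa_a/2)$. It is the sum of the prime diagrams, and derivatives of the sources play the role of the derivative operators of [3].

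Now treat the $\chi_a$ in (2.2) as independent variables, and tie them to the fields by multipliers $J_a$. Eliminating the fields first gives

$$S_{\rm eff}=\operatorname*{stat}_{J,\chi}\Big\{W[J]+\int dt\sum_a\big[\ell_a(\chi_a)-J_a\cdot\chi_a\big]\Big\}. \tag{2.3}$$

This is an identity of formal series, valid at every order in $G$ and $v$. Its expansion consists of trees whose nodes are alternately prime diagrams and vertices of $\ell_a$. These are the factorisable diagrams, with their combinatorial factors.

Next expand in time derivatives, $W=W_0+W_2+\dots$. Since $W_0$ depends only on $\mu_a$, the stationary point at lowest order has $\alpha=s=0$ and

$$\mu_a=\beta_a=m_az_a,\qquad\kappa_a=\mu_az_a^{-c_d},\qquad z_a\equiv e^{\phi_a}=1+\frac{\partial V_0}{\partial m_a}. \tag{2.4}$$

Here $V_0(r)$ is the static potential, and the last equality follows by differentiating (2.3) with respect to $m_a$. The first correction to a stationary value does not involve the displacement of the stationary point. The $O(v^2)$ Lagrangian is therefore

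$$L_2=W_2[\mu,\mu,\kappa]+\tfrac12\sum_a\kappa_av_a^2 .$$

To express this through the prime diagrams of [3], note that their linear vertices correspond to $\beta_a=\kappa_a=m_a$ and to a scalar source $m_a[1+(c_d-1)v_a^2/2]$. With time-dependent masses $\mu_a$, their $O(v^2)$ sum is thus

$$P_2[\mu]=W_2[\mu,\mu,\mu]-\tfrac12(c_d-1)\sum_a\mu_a\phi_av_a^2 .$$

Moreover, $W_2$ depends on $\kappa_a$ only through $\frac12\kappa_a\sigma_a(v_a,v_a)$, where $\sigma_a$ is the static field $\sigma_{ij}$ at body $a$. Hence

$$\boxed{L_2=P_2[\mu]+\frac12\sum_a\mu_a\Big\{\big[z_a^{-c_d}+(c_d-1)\ln z_a\big]v_a^2+\big(z_a^{-c_d}-1\big)\sigma_a(v_a,v_a)\Big\}} \tag{2.5}$$

with $\mu_a=m_az_a(r(t))$. The sum of all factorisable diagrams is $L_2-P_2[m]-\frac12\sum_am_av_a^2$.

Since $\dot\mu_a\propto\dot r$, derivative operators never affect the coefficients of $v_a\cdot v_b$. In particular, the coefficient of $v_1\cdot v_2$ is the prime one with $m_a\to m_az_a$, at every order.

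For example, the exchange of a single $A_i$, with all possible static factors attached, gives the potential $4Gm_1m_2z_1z_2\,v_1\cdot v_2/r$. Inserting the known static potential through $G^6$ (see [2, 8]), we find

$$\begin{aligned}v_1\cdot v_2\Big[&\frac{G^5}{r^5}\Big(\tfrac32m_1^5m_2+64m_1^4m_2^2+\tfrac{197}2m_1^3m_2^3\Big)\\
+&\frac{G^7}{r^7}\Big(\tfrac54m_1^7m_2+\tfrac{436}3m_1^6m_2^2+\tfrac{23953}{12}m_1^5m_2^3+\tfrac{7012}3m_1^4m_2^4\Big)\Big]+(1\leftrightarrow2)\end{aligned}$$

at 5PN and 7PN. The first line equals $V_{N^4Gv^2}+V_{NA\,G^3v^0}$ of [3].

## 3 Terms linear in the light mass

At linear order in $m_2$, body 2 probes the field of body 1. The trajectories are off shell, so body 1 has an arbitrary acceleration $a$. The field then violates the harmonic condition and is not a boosted Schwarzschild metric. We determine it to first order in $a$ and exactly in $G$.

### 3.1 Field of an accelerated mass

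Regard the coordinates as scalar fields $X^A$, and replace $R-\frac12\Gamma_\mu\Gamma^\mu$ by

$$R-\nabla c_A\cdot\nabla X^A+\tfrac12\,(c_A\nabla X^A)^2 . \tag{3.1}$$

Eliminating $c_A$ gives $c_A=\Gamma_A$ and restores (2.1). Away from the bodies, and to first order in $c_A$, the field equations are

$$R_{\mu\nu}=\partial_{(\mu}c_A\,\partial_{\nu)}X^A,\qquad\Box c_A=0,\qquad\Box X^A=-c_B\nabla X^B\cdot\nabla X^A. \tag{3.2}$$

Let $\bar\phi$ and $\bar\gamma$ be the $d$-dimensional Schwarzschild fields in harmonic coordinates $y^i$. Consider the static metric with $\gamma=\bar\gamma$ and time $\tau$, together with

$$\phi=\bar\phi+a\cdot y,\qquad c_0=0,\qquad c_k=-c_d\,\bar\phi\,a_k,$$
$$X^0=\tau(1+a\cdot y),\qquad X^k=y^k+\tfrac12a^k\tau^2+\xi^k(y). \tag{3.3}$$

Both $\bar\phi$ and $y^k$ are harmonic for $\bar\gamma$. This settles the $\tau\tau$ equation and the equations for $c_A$ and $X^0$. The spatial equation reads

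$$R_{ij}[\bar\gamma]=\tfrac{c_d}2\,\partial_i\phi\,\partial_j\phi+\partial_{(i}c_k\,\partial_{j)}y^k ,$$

and its two terms linear in $a$ cancel. Only the equation for $X^k$ is left:

$$\Delta_{\bar\gamma}\,\xi^k=e^{-c_d\bar\phi}a^k+c_d\,\bar\phi\,\bar\gamma^{kl}a_l. \tag{3.4}$$

For $m_1=0$ we take $\xi^k=-\nu(y^k\,a\cdot y-\frac12a^ky^2)$, which makes the metric Minkowskian in the chart $X$.

We must check that this is the solution selected by the diagrams. At order $m_1^n$, a one-body field is a finite sum of terms $r^{j-np}Y_l$, with $j$ an integer and $Y_l$ a spherical harmonic. The propagator maps $r^{b-2}Y_l$ to $r^bY_l/[(b-l)(b+l+p)]$ and adds no homogeneous solution.

For generic $d$ and $n\ge1$, a harmonic function of degree $j-np$ exists only if $n=1$ and $j\le0$. Those terms are fixed by the static and boosted fields, which (3.3) contains. The series solution of (3.4) is therefore the diagrammatic one.

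The same rule has a consequence needed in section 4. Let $-u$ be the $d$-dimensional Newtonian potential of body 1,

$$u=\frac{Gm_1}r\Big[1-\epsilon\Big(\ln\frac{r\sqrt{4\pi e^{\gamma_E}}}L-\frac12\Big)+O(\epsilon^2)\Big].$$

Then the coefficient of each power of $u$ in a one-sided diagram is a rational function of $d$.

### 3.2 The potential

Let $n$ point from body 1 to body 2, and write $n\cdot\xi=(a\cdot n)\,r^2\,\Xi(u)$. With $T=\operatorname{artanh}u$ and $\lambda(u)=\ln(1-u^2)$, appendix A gives

$$\boxed{\begin{aligned}\Xi=-\frac12+u^2\Big[&\frac{12T-11}{3\epsilon}+\frac5{18}-\frac{32}3T+4T^2+\frac{11}3\lambda-\frac{2u\lambda}{1-u^2}\\&-4\,{\rm Li}_2(u)+4\,{\rm Li}_2(-u)-4\int_0^u\frac{\lambda(t)\,dt}{1-t^2}\Big]+O(\epsilon).\end{aligned}} \tag{3.5}$$

Its expansion begins

$$\Xi=-\tfrac12+\big(\tfrac5{18}-\tfrac{11}{3\epsilon}\big)u^2+\big(\tfrac4\epsilon-\tfrac{56}3\big)u^3+\tfrac13u^4+\big(\tfrac4{3\epsilon}-\tfrac{10}9\big)u^5+\tfrac56u^6+\big(\tfrac4{5\epsilon}+\tfrac{131}{75}\big)u^7+\dots$$

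Because of the poles, we need the static field to $O(\epsilon)$:

$$\bar\phi=-T+\frac\epsilon2\,\frac{u\lambda}{1-u^2},\qquad z=e^{\bar\phi},\qquad\Phi=r\,\partial_r\bar\phi=-pu\,\partial_u\bar\phi .$$

At $\tau=0$, eq. (3.3) gives $g_{00}=-e^{2\bar\phi(y)}$ in the chart $X$, with $y=X-\xi$. The acceleration therefore adds $m_2(a\cdot n)\,rB$ to the Lagrangian, where $B=z\,\Phi\,\Xi$. We integrate this term by parts.

The remaining terms follow from the proper time of body 2, computed in the rest frame of body 1. In that frame the separation is $r[1+\frac12(v_1^r)^2]$, the relative velocity is $-v$, and time runs at the rate $1+\frac12v_1^2-v_1\cdot v_2$. The result is

$$\boxed{\begin{aligned}\frac{V_2}{m_2}={}&\tfrac12v_2^2+z\Big[\tfrac12v_1^2-v_1\cdot v_2+\tfrac12\Phi\,(v_1^r)^2-\tfrac12\mathcal A\,v^2-\tfrac12\mathcal C\,(v^r)^2\Big]\\&-B\,v_1\cdot v+pu\,\partial_uB\;v_1^rv^r .\end{aligned}} \tag{3.6}$$

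Here $\mathcal A=(1+u)^3/(1-u)$ and $\mathcal C=u^2(1+u)^2/(1-u)^2$ are defined by $e^{-4\bar\phi}\bar\gamma_{ij}=\mathcal A\delta_{ij}+\mathcal Cn_in_j$. Eq. (3.6) is the sum of all $O(v^2)$ diagrams linear in $m_2$.

The prime part follows by linearising the vertex of body 2. One sets $z\to1$ in the terms containing $v_1$, including in $B$. The other terms are replaced by $\frac32\bar\phi\,v_2^2+\frac12u^2[v_2^2-(v_2^r)^2]$.

Define $1/\epsilon_n=1/\epsilon-n\ln(r\sqrt{4\pi e^{\gamma_E}}/L)$, which for $n=5$ is the pole symbol of [3]. The term of order $n$ is $G^nm_1^nm_2/r^n$ times $P_n\,(v_1\cdot v-n\,v_1^rv^r)/\epsilon_n$ plus six finite terms:

| $n$ | diagrams | $P_n$ | $v_1^2$ | $v_1\cdot v_2$ | $v_2^2$ | $(v_1^r)^2$ | $v_1^rv_2^r$ | $(v_2^r)^2$ |
|---|---|---|---|---|---|---|---|---|
| 5 | factorisable | 35/6 | 727/144 | −1159/144 | −41/80 | −643/18 | 4739/144 | −11/4 |
| 6 | all | −77/6 | −1307/36 | 5309/144 | −23/32 | 862/3 | −3421/12 | −51/16 |
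| 7 | factorisable | 253/24 | 1097/32 | −1199/32 | −99/224 | −3413/12 | 26743/96 | −57/16 |
| 7 | all | 341/24 | 17161/288 | −16927/288 | −21/32 | −9445/18 | 152461/288 | −57/16 |
| 8 | all | −687/40 | −28399/300 | 228317/2400 | −155/256 | 265787/300 | −1059773/1200 | −125/32 |

All seven entries of the first row agree with the $m_1^5m_2$ part of the final result of [3]. At $n=1$ we recover the Einstein–Infeld–Hoffmann terms.

The pole $11/3$ in (3.5) is the known 3PN world-line renormalisation [15]. The only other divergence, to all orders, is the term $4u^2T/\epsilon$. Both belong to the coordinate shift $\xi$.

## 4 The $\pi^2$ terms at first self-force order

At order $m_2^2$ there are prime diagrams with several propagators ending on each body. We take body 1 at rest and body 2 in radial motion, which selects the sum of the coefficients of $v_2^2$ and $(v_2^r)^2$. We set $G=m_1=1$ and leave $\mu=\mu_2(t)$ arbitrary, so that derivative operators are included.

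### 4.1 Reduction to a two-dimensional integral

Let $x$ be the harmonic radius and $\eta$ the cosine of the polar angle. The Weyl coordinates are $\rho^2=(x^2-1)(1-\eta^2)$ and $w=x\eta$. Put

$$\omega=w-r,\qquad D^2=\rho^2+\omega^2,\qquad\Delta=r^2-1,\qquad K=2\mu/\Delta .$$

In $d=3$, the static fields to first order in $\mu$ take the form

$$\phi=\bar\phi+U,\quad c_3=c,\quad X^3=w+Z,\quad\gamma=e^{2\bar k+2k}(d\rho^2+dw^2)+\rho^2d\varphi^2,$$

with $e^{2\bar k}=(x^2-1)/(x^2-\eta^2)$. They are given by eqs. (3.8), (3.16), (4.4) and (4.6) of [11]. In our notation, and up to a constant in $Z$,

$$\begin{aligned}U&=-\frac\mu D,&k&=K(1-\eta)\Big(\frac{x+r}D-1\Big),\\c&=2K\Big(\frac1D+\bar\phi\Big),&Z&=K\Big[-D+\frac x2(1+\eta^2)-\Big(\frac{\rho^2}2-\frac13\Big)\bar\phi\Big].\end{aligned} \tag{4.1}$$

By stationarity, these fields enter the $O(v^2)$ action unchanged, with $\mu(t)$ and $r(t)$. Only the time-odd fields must be solved for. The field $X^0$ merely imposes that $c_0$ be harmonic.

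The vector $A_i$ enters the density (3.1) through $\frac12\rho\,e^{4\bar\phi-2\bar k}F_{\rho w}^2+2j\cdot A$, where $F=dA$. The current is $\rho$ times the momentum constraint at zero shift:

$$j_b=\rho\big(2\,\partial_b\dot U-\partial_b\dot k-2\dot U\,\partial_b\bar\phi\big)+\dot k\,\delta_{b\rho}-\tfrac12\rho\big(\dot c\,\delta_{bw}+\partial_bc_0\big),\qquad b=\rho,w .$$

It is conserved, so $j_\rho=\partial_wI$ and $j_w=-\partial_\rho I$, and regularity requires $I=0$ on the axis. Eliminating $F_{\rho w}$ leaves $-2e^{2\bar k-4\bar\phi}I^2/\rho$. Adding the extrinsic-curvature terms and the time derivatives in (3.1), the bulk Lagrangian is

$$L=\frac18\int dx\,d\eta\,\frac{(x+1)^3}{x-1}\,\mathcal B, \tag{4.2}$$
$$\mathcal B=-2(\dot k-\dot U)(\dot k-3\dot U)+\dot c\dot Z-\tfrac12c_0^2-2c_0(\dot k-2\dot U)-\frac{2I^2}{\rho^2}.$$

The integrand is to be expanded in $m_1$, that is, for large $x$ and $r$ at fixed ratio.

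Split each field into its parts odd and even in $D$. At each order, the even parts are polynomials in $\eta$ and $x^{\pm1}$. For the odd parts, direct differentiation shows that $\omega(k-2U)$ is the stream function of the current obtained from $j$ by dropping the dots and $c_0$.

Differentiating this in time and requiring $I=0$ on both sides of body 2, we obtain

$$c_0^{\rm odd}=-\frac{4\dot\mu}D,\qquad I^{\rm odd}=\frac{N\omega}D-\frac{K\dot r\,(q+\Delta)\rho^2}{D^3}, \tag{4.3}$$

where $q=(x+r)(1-\eta)$ and $N=\partial_t(Kq)$.

### 4.2 Relation to dimensional regularisation

We count $\pi^2$ in the expansion in powers of the $d$-dimensional $u$. With simple poles, this is the same as in the expansion in $G$. Three kinds of terms separate the $d$-dimensional result from (4.2), and none contains $\pi^2$.

*Multipoles of body 1.* Apart from a change of chart, the $d\to3$ limit of the first-order fields can differ from the solution above only by source-free solutions singular at body 1. The same holds for a leading pole, should there be one.

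The coefficients of these multipoles are read from the expansion about body 1. That expansion consists of diagrams with one propagator on body 2, so the coefficients are rational by section 3.1. We subtract these multipoles, order by order in $m_1$, as exact $d$-dimensional one-body solutions. Their cross terms with the remaining field are again one-sided, hence rational.

*End-point regions.* Following [15], we integrate term by term in $d$ dimensions in small balls around the bodies and outside a large sphere. Elsewhere we may set $d=3$.

Near body 1 and at infinity, the expansion coefficients are one-sided. Near body 2, the only non-integrable terms are products of two singular fields, whose coefficients are derivatives of the Schwarzschild background. These regions thus give rational numbers, poles and logarithms of the cutoffs. Since (3.1) is covariant, the change to the Weyl chart affects only such local terms.

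*World-line terms.* These contain the regular values of (4.1) on the axis, which are rational series.

### 4.3 Evaluation

At each order in $m_1$, the $\eta$ integral in (4.2) is a piecewise rational function of $x$ plus two logarithms. One comes from the poles at $D^2=0$, and the other from the pole of $I^2/\rho^2$ at $\eta=-1$.

The coefficients of both logarithms are Laurent polynomials in $x$. Any power other than $1/x$ reduces, by parts, to the integral of a rational function. So $\pi^2$ arises only from

$$\int_0^\infty\frac{dx}x\ln\Big|\frac{x+r}{x-r}\Big|=\frac{\pi^2}2,\qquad\int_0^\infty\frac{dx}x\ln\Big(1+\frac{x_<}{x_>}\Big)=\frac{\pi^2}6, \tag{4.4}$$

where $x_<$ and $x_>$ are the smaller and the larger of $x$ and $r$.

The first logarithm comes from products of two odd parts. By (4.1) and (4.3), these combine into

$$\mathcal B^{\rm odd\times odd}=2\dot U^2-2K^2\dot r^2\,\frac{(q+\Delta)^2-\omega^2}{D^4}-\frac{2N^2}{\rho^2}-2\dot K^2 .$$

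With $e=\eta-xr$ and $S^2=(x^2-1)\Delta$, we have

$$D^2=e^2-S^2,\qquad\omega=xe+r(x^2-1),\qquad q+\Delta+\omega=-re-(x-1)\Delta .$$

The coefficient of the logarithm in $\int f\,d\eta$ is $\langle f\rangle=-2\operatorname{Res}_{e=-S}f$. Thus $\langle D^{-2}\rangle=1/S$ and $\langle eD^{-2}\rangle=-1$, and higher poles follow by differentiating with respect to $S^2$. This gives

$$S\langle\mathcal B\rangle=2\dot\mu^2-\frac{2r\mu\dot\mu\dot r}\Delta+\frac{\mu^2\dot r^2}{\Delta^2}\Big[-\frac{13}4r^2-8r-\frac\Delta4\,\frac{x^2}{x^2-1}+4\Delta\,\frac{x-1}{x+1}\Big]. \tag{4.5}$$

Multiply $1$, $x^2/(x^2-1)$ and $(x-1)/(x+1)$ by $(x+1)^3/[(x-1)\sqrt{x^2-1}]$ and expand at large $x$. The coefficients of $1/x$ are $15/2$, $17/2$ and $3/2$ respectively.

For the second logarithm, note that on $\eta=-1$ we have $I^{\rm odd}=-Y$, with $Y=2\partial_t[K(x+r)]$. Since $I$ vanishes there, $I^{\rm even}=Y$. The relevant part of $I^2/\rho^2$ integrates to

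$$\frac{Y^2}{x^2-1}\int_{-1}^1\frac{d\eta}{1+\eta}\Big(1-\frac{x+r}D\Big)=\frac{Y^2}{x^2-1}\ln\frac{x_>^2-1}{(x+r)^2}. \tag{4.6}$$

This logarithm is $-2\ln(1+x_</x_>)$ plus a power series. For $Y=Y_1x+Y_0$, the coefficient of $1/x$ in $Y^2(x+1)^2/(x-1)^2$ is $4(Y_0+Y_1)(Y_0+3Y_1)$.

Collecting the two contributions, we find

$$\frac{L^{\pi^2}}{\pi^2}=\frac{120\Delta\,(\Delta\dot\mu^2-r\mu\dot\mu\dot r)-(164r^2+480r+31)\,\mu^2\dot r^2}{128\,\Delta^{5/2}}+\frac{16}3\,\partial_t\Big[\frac\mu{r-1}\Big]\partial_t\Big[\frac{\mu(r+3)}\Delta\Big]. \tag{4.7}$$

For constant $\mu=m_2$ this is the prime contribution. By (2.5), the factorisable diagrams are included by setting $\mu=m_2\sqrt{(r-1)/(r+1)}$. Restoring units, the potential is

$$\boxed{V_2^{\pi^2}=\pi^2\,\frac{m_2^2}{m_1}\,\dot r^2\left[\frac{u^3(164+600u-89u^2)}{128(1+u)^2(1-u^2)^{3/2}}-\frac{16\,u^4(1+5u-2u^2)}{3(1+u)(1-u^2)^3}\right].} \tag{4.8}$$

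The bracket expands as

$$\frac{41}{32}u^3-\frac{77}{24}u^4-\frac{9845}{384}u^5+\frac{1889}{64}u^6-\frac{15023}{128}u^7+\frac{17153}{128}u^8+\dots$$

The first coefficient is the known 3PN one [16].

The results of [3] provide two further tests. In units of $\pi^2G^5m_1^4m_2^2\dot r^2/r^5$, the $G^3$ and $G^4$ terms of (4.7) generate the factorisable contributions $-1/4$ and $83/6$ to the potential. The corresponding classes of [3] give

$$V_{N^2G^3v^2}+V^{NLO}_{N^2G^3v^0}:\ \ -\tfrac32+\tfrac32+\tfrac7{32}-\tfrac{15}{32}=-\tfrac14,\qquad\quad V_{NG^4v^2}:\ \ \tfrac{11}4+\tfrac{133}{12}=\tfrac{83}6 .$$

## 5 Conclusion

The factorisable $O(v^2)$ diagrams need not be enumerated at any order, since eq. (2.5) obtains their sum from the prime diagrams and the static redshifts. We have also computed two families of prime diagrams at every loop order. This gives the complete $O(v^2)$ potential linear in the light mass, and the $\pi^2$ part of the radial coefficient at the next order. The series in $u$ converge for $r>Gm_1$.

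We have not obtained the full $G^7v^2$ sector. At order $m_2^2$, the rational and pole terms and the other velocity structures are missing. Higher orders in the mass ratio require further prime diagrams. We have not compared our $G^6$ coefficients with the calculations of [6, 7], which would be a further test.

Like those of [3], our results are off-shell, gauge-dependent parts of the near-zone action. They must be combined with the other sectors and with the far zone to give an observable. They supply exact input, and checks at every order, for calculations at 7PN and beyond.

## A Solution of the radial equations

In units where $u=r^{-p}$, the Schwarzschild–Tangherlini fields are

$$\bar\phi=-\operatorname{artanh}\frac1x,\qquad\bar\gamma=(x^2-1)^\nu\Big[\frac{\nu^2dx^2}{x^2-1}+d\Omega^2\Big].$$

On harmonics of degree $l$ we have $\Delta_{\bar\gamma}=p^2(x^2-1)^{-\nu}\mathcal L_l$, where

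$$\mathcal L_l=\partial_x(x^2-1)\partial_x-l\nu(l\nu+1),$$
$$\mathcal L_l\,x^b=(b-l\nu)(b+l\nu+1)\,x^b-b(b-1)\,x^{b-2}. \tag{A.1}$$

The harmonic radius $r=h(x)$ solves $\mathcal L_1h=0$. By (A.1),

$$h=x^\nu(1-x^{-2})^{-\epsilon/2}+O(\epsilon^2).$$

Hence $1/x=u(1-\epsilon\lambda/2)+O(\epsilon^2)$, which gives the expression for $\bar\phi$ in section 3.2.

Write

$$\xi^k=\tfrac{c_d}2\,\bar\phi\,y^k(a\cdot y)+f_0\,a^k+f_2\Big(n^k\,n\cdot a-\frac{a^k}d\Big).$$

Use $\Delta_{\bar\gamma}(\bar\phi\,y^ky^l)=2\bar\phi\,\bar\gamma^{kl}+2\nabla\bar\phi\cdot\nabla(y^ky^l)$ and $(x^2-1)\bar\phi'=1$. Then (3.4) becomes

$$\mathcal L_0f_0=\nu^2\,\frac{(x+1)^{1+2\nu}}{x-1}-\frac{c_d}d\,(h^2)',\qquad\mathcal L_2f_2=-c_d\,(h^2)'. \tag{A.2}$$

**Quadrupole.** The flat limit fixes the homogeneous part of $f_2$, which tends to $\frac13-x^2$. For the rest, write $h^2=\sum_kb_kx^{2\nu-2k}$, with $b_0=1$ and $b_k=\epsilon/k+O(\epsilon^2)$. The coefficients of the series $\sum_ke_kx^{2\nu-1-2k}$ obey

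$$(2k+1)(4\nu-2k)\,e_k+(2\nu+1-2k)(2\nu-2k)\,e_{k-1}=c_d(2\nu-2k)\,b_k .$$

Thus $e_0=1+\nu$ and $e_1=2\epsilon/3+O(\epsilon^2)$. At $k=2$ every term is $O(\epsilon)$, and the equation gives $e_2\to4/15$. For $k>2$ the limiting recursion is homogeneous. Therefore

$$f_2\to\tfrac13-x^2+2x+2Q_2(x),$$

where $Q_2$ is the Legendre function of the second kind.

**Monopole.** Let $\delta=1-\nu$, so that $1/\delta=1/\epsilon+1$. Integrating (A.2) once, term by term, gives $(x^2-1)f_0'=\sum_nF_nx^{2\nu+1-n}$. To the accuracy needed,

$$F_0=\tfrac13-\tfrac49\delta,\quad F_1=\tfrac23,\quad F_2=7-7\delta,\quad F_3=-\tfrac4\delta+\tfrac{40}3,\quad F_{n\ge4}=\tfrac8{3-n}.$$

A second integration gives

$$f_0=\sum_n(F_n+F_{n-2}+\dots)\,\frac{x^{2\nu-n}}{2\nu-n}.$$

We convert to $u$ using $x^{2\nu-n}=r^2u^n(1-u^2)^{\epsilon(1-n/2)}+O(\epsilon^2)$. With $H_k=\sum_{i\le k}1/i$ and $O_k=\sum_{i\le k}1/(2i-1)$, the result is

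$$\begin{aligned}\frac{f_0}{r^2}={}&\frac16+\frac{2u}3+\Big(\frac{67}{18}-\frac{11}{3\delta}\Big)u^2+\sum_{k\ge1}\frac{4O_k-\frac{11}3}k\,u^{2k+2}\\&+\sum_{k\ge0}\Big[\frac{4/\delta-14+4H_k}{2k+1}-\frac8{(2k+1)^2}+2H_k\Big]u^{2k+3}.\end{aligned}$$

Finally, $\Xi=2\bar\phi+(f_0+\frac23f_2)/r^2$. The identities $\sum_kO_ku^{2k}/k=T^2$ and $\sum_kH_ku^{2k}=-\lambda/(1-u^2)$ then give (3.5).

As a check, the part of $\xi$ generated by the last term of (3.4), including the function $Q_2$, reproduces the even part of $Z$ in (4.1) for $a=-K/2$.
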